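\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{LZ}{Theorem (Lech--Zdunik)}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\om}{\omega}

\title[Dimension of random equilibrium measures]{The dimension of equilibrium measures of random quadratic polynomials, via Jensen's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lech and Zdunik computed the Hausdorff dimension of the equilibrium measure on the Julia set of a random composition of maps $z^2+c_n$, when the $c_n$ are bounded, independent and identically distributed and the critical point typically escapes fast. We give a short proof from Jensen's formula and Birkhoff's theorem. It uses no inverse branches, no Koebe distortion theorem and no information about critical orbits. It therefore applies to every bounded stationary ergodic sequence of parameters, with no escape hypothesis.
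\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ be an ergodic measure-preserving map, not necessarily invertible, of a probability space $(\Omega,\mathcal F,\PP)$. Let $c:\Omega\to\C$ be measurable with $|c|\le R$. Put
\[
f_\om(z)=z^2+c(\om),\qquad
f^n_\om=f_{\sigma^{n-1}\om}\circ\dots\circ f_\om,\qquad
g_\om=\lim_{n\to\infty}2^{-n}\log^+|f^n_\om| .
\]
The filled Julia set $K_\om$ consists of the points whose orbit does not tend to infinity. The function $g_\om$ is its Green function, and $\mu_\om=\frac1{2\pi}\Delta g_\om$ is the equilibrium (harmonic) measure on the Julia set $\partial K_\om$. Write
\[
G=\int_\Omega g_\om(0)\,d\PP(\om),\qquad
\dim_H\mu_\om=\inf\{\dim_H A: A\text{ Borel},\ \mu_\om(A)>0\},
\]
and let $B(z,r)$ be the open disc with centre $z$ and radius $r$.

\subsection*{Previous results}
For a single polynomial, the dimension of the equilibrium measure is the logarithm of the degree divided by the Lyapunov exponent. This goes back to Manning \cite{Manning}, Przytycki \cite{Prz} and Ma\~n\'e \cite{Mane}. For random quadratic polynomials, the main theorem of \cite{LZ2} is the following.

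\begin{LZ}
Let $\Omega=V^{\mathbb N}$ with $V\subset\C$ a bounded Borel set, let $\PP=\eta^{\mathbb N}$ for a Borel probability measure $\eta$ on $V$, let $\sigma$ be the shift, and let $c(\om)$ be the first coordinate. Suppose that the system is \emph{typically fast escaping}: for some $\gamma>0$,
\begin{equation}\label{fast}
\PP\big(g_\om(0)<2^{-k}\big)<e^{-\gamma k}\qquad(k\ge1).
\end{equation}
Then $\dim_H\mu_\om=\log2/(\log 2+G)<1$ for almost every $\om$.
\end{LZ}

The proof in \cite{LZ2} is the only one I know of. It rests on the main technical theorem of the earlier paper \cite{LZ1}, in a refined form extracted from its proof: almost surely there are times $k_n\to\infty$, with $k_{n+1}/k_n\to1$, at which all pullbacks of a large disc are univalent apart from a bounded number of steps. This fact and the total disconnectedness of the Julia set give ergodicity of the skew product. Koebe's theorem then compares the pullbacks with round discs.

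Related dimension formulas, for the Green measure of certain polynomial skew products of $\C^2$, were proved recently by Genes \cite{Genes}, using normal forms for inverse branches, and by He \cite[Appendix~A]{He}, using Ledrappier--Young theory.

\subsection*{What is new}
We give a proof that needs none of these tools, and that uses neither independence nor \eqref{fast}.

\begin{theorem}\label{main}
For every ergodic $\sigma$ and every bounded measurable $c$, for $\PP$-almost every $\om$ and $\mu_\om$-almost every $z$,
\[
\lim_{r\to0}\frac{\log\mu_\om(B(z,r))}{\log r}=\frac{\log2}{\log2+G}.
\]
Consequently $\dim_H\mu_\om=\log2/(\log 2+G)$ almost surely. The denominator is the Lyapunov exponent $\chi=\iint\log|f_\om'|\,d\mu_\om\,d\PP(\om)$.
\end{theorem}

This contains the Lech--Zdunik theorem. The shift is ergodic, and \eqref{fast} for any one $k$ gives $G\ge2^{-k}(1-e^{-\gamma k})>0$, so the dimension is less than $1$.

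The idea is to estimate the mean of $g_\om$ over a small circle, instead of the mass of a small disc. Jensen's formula shows that the two carry the same information. The circle mean is easier to handle, because $2^ng_\om$ differs from $\log^+|f^n_\om|$ by a bounded amount. Only the \emph{size} of $f_\om^n$ on the circle matters, and its injectivity plays no role. This gives the local dimension at every point that has a positive Lyapunov exponent (Lemma~\ref{pointwise}). The ergodicity needed to compute the exponent comes from a comparison of two potentials (Lemma~\ref{ergodic}).

\subsection*{Credit}
The construction of $g_\om$ in Section~\ref{prelim} is standard \cite{Brolin,FS}, as is the formula $\chi=\log 2+G$; see \cite{Prz,LZ2}. The upper bound in Lemma~\ref{pointwise} is a pointwise form of the classical proof that dynamical Green functions are H\"older continuous \cite[VIII.3]{CG}. The radius used there is of a kind familiar from one-dimensional distortion estimates, for example \cite{Tsujii}. Ergodicity of such skew products is known for continuous fibered rational maps \cite{Jonsson}. Our proof of it is in the spirit of Brolin's potential-theoretic method \cite{Brolin} and of the usual extremality argument for Green currents.

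\section{Preliminaries}\label{prelim}

For a finite positive measure $\nu$ with compact support in $\C$, let
\[
p_\nu(w)=\int\log|w-\zeta|\,d\nu(\zeta).
\]
Besides Birkhoff's theorem, we use the following textbook facts. See \cite{Ransford} for (A) and (B), and \cite[Proposition~2.1]{Young} for (C).

\begin{itemize}
\item[(A)] We have $\Delta p_\nu=2\pi\nu$, so $p_\nu$ determines $\nu$. If $g$ is subharmonic on $\C$, harmonic outside a compact set $K$, and $g(w)=\log|w|+o(1)$ at infinity, then $g=p_\nu$, where $\nu=\frac1{2\pi}\Delta g$ is a probability measure on $K$. (This is the Riesz decomposition together with Liouville's theorem.)
\item[(B)] (Jensen's formula.) If $p_\nu(z)>-\infty$, then
\[
\frac1{2\pi}\int_0^{2\pi}p_\nu(z+re^{i\theta})\,d\theta
=p_\nu(z)+\int_0^r\nu(B(z,t))\,\frac{dt}t .
\]
\item[(C)] If $\nu\ne0$ and $\lim_{r\to0}\log\nu(B(z,r))/\log r=\alpha$ for $\nu$-almost every $z$, then $\dim_H\nu=\alpha$.
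\end{itemize}

We recall the construction of $g_\om$. The function $\log^+|\cdot|$ is $1$-Lipschitz, so $\log^+|f_\om(w)|$ differs from $2\log^+|w|$ by at most $R$. Hence the functions $u_n=2^{-n}\log^+|f^n_\om|$ satisfy $|u_{n+1}-u_n|\le2^{-n-1}R$. They converge uniformly, and their limit satisfies
\begin{equation}\label{approx}
\big|\,2^ng_\om(w)-\log^+|f^n_\om(w)|\,\big|\le R\qquad(w\in\C,\ n\ge0).
\end{equation}
Thus $g_\om$ is nonnegative, continuous, subharmonic and even, $g_\om(w)$ is jointly measurable in $(\om,w)$, and $g_{\sigma\om}\circ f_\om=2g_\om$. Also $0\le G\le R$.

Put $\rho=e^R$. By \eqref{approx}, the orbit of $w$ tends to infinity if $g_\om(w)>0$, and has modulus at most $\rho$ at all times if $g_\om(w)=0$. So $K_\om=\{g_\om=0\}\subset\overline{B(0,\rho)}$. Near any point outside $K_\om$ the $u_n$ are eventually harmonic, so $g_\om$ is harmonic there. Since $f^n_\om$ is monic of degree $2^n$, \eqref{approx} with $n$ arbitrarily large gives $g_\om(w)=\log|w|+o(1)$ at infinity. By (A), $\mu_\om$ is a probability measure on $K_\om$ and
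\begin{equation}\label{pot}
g_\om=p_{\mu_\om}.
\end{equation}
Finally, \eqref{approx} gives $|f^n_\om(w)|\le\rho\exp(2^ng_\om(w))$, and therefore
\begin{equation}\label{growth}
\log|f^n_\om(w)-\zeta|\le2^ng_\om(w)+\log(2\rho)\qquad(w\in\C,\ |\zeta|\le\rho).
\end{equation}

\section{The Lyapunov exponent determines the local dimension}

The following lemma is deterministic.

\begin{lemma}\label{pointwise}
Let $\om\in\Omega$ and $z\in K_\om$. If $\frac1n\log|(f^n_\om)'(z)|\to\lambda\in(0,\infty)$, then
\[
\lim_{r\to0}\frac{\log\mu_\om(B(z,r))}{\log r}=\frac{\log2}{\lambda}.
\]
\end{lemma}

\begin{proof}
Write $z_n=f^n_\om(z)$, $w_n=f^n_\om(w)$ and $d_n=|(f^n_\om)'(z)|$. Then $|z_n|\le\rho$, $d_0=1$ and $d_{n+1}=2|z_n|d_n$. No $d_n$ vanishes, since otherwise all later ones would. Let $m(r)=\mu_\om(B(z,r))$, and let $N(r)$ be the mean of $g_\om$ over the circle $|w-z|=r$. As $g_\om(z)=0$, Jensen's formula reads
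\begin{equation}\label{jensen}
N(r)=\int_0^rm(t)\,\frac{dt}t .
\end{equation}

\emph{Lower bound for $N$.} The quotient $(w_n-z_n)/(w-z)$ is a polynomial in $w$, with modulus $d_n$ at $w=z$. The logarithm of its modulus is subharmonic, so the sub-mean inequality and \eqref{growth} give
\[
\log d_n\le2^nN(r)+\log(2\rho)-\log r .
\]
Hence
\begin{equation}\label{lower}
N(a_n)\ge2^{-n},\qquad\text{where } a_n=2e\rho/d_n .
\end{equation}

\emph{Upper bound for $N$.} Fix $n$ and define
\[
b_n=\Big(d_n+\sum_{k=0}^{n-1}\frac{d_k^2}{d_{k+1}}\Big)^{-1},
\qquad t_0=b_n,\qquad t_{k+1}=t_k(2|z_k|+t_k).
\]
Let $|w-z|\le b_n$. Since $w_{k+1}-z_{k+1}=(w_k-z_k)(w_k+z_k)$, induction gives $|w_k-z_k|\le t_k$. Moreover
\[
\frac{d_k}{t_k}-\frac{d_{k+1}}{t_{k+1}}
=\frac{d_k}{2|z_k|+t_k}\le\frac{d_k^2}{d_{k+1}} .
\]
Summing over $k<n$ and using the definition of $b_n$, we get $d_n/t_n\ge d_n$, that is, $t_n\le1$. So $|w_n|\le\rho+1$, and \eqref{approx} gives
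\begin{equation}\label{upper}
N(b_n)\le C2^{-n},\qquad\text{where } C=R+\log(\rho+1).
\end{equation}

\emph{Conclusion.} Both $d_k$ and $d_k^2/d_{k+1}$ are $e^{k\lambda+o(k)}$. As $\lambda>0$, both $a_n$ and $b_n$ are therefore $e^{-n\lambda+o(n)}$. Fix $\varepsilon\in(0,\lambda)$. For all small $r$ we then have $a_n\le r\le b_{n'}$, where
\[
n=\Big\lceil\frac{\log(1/r)}{\lambda-\varepsilon}\Big\rceil,\qquad
n'=\Big\lfloor\frac{\log(1/r)}{\lambda+\varepsilon}\Big\rfloor .
\]
Since $N$ is nondecreasing, \eqref{lower} and \eqref{upper} give
\[
\tfrac12\,r^{(\log2)/(\lambda-\varepsilon)}\le N(r)\le2C\,r^{(\log2)/(\lambda+\varepsilon)}.
\]
Thus $N(r)=r^{\alpha+o(1)}$ as $r\to0$, with $\alpha=(\log2)/\lambda>0$. Since $m$ is nondecreasing, \eqref{jensen} gives, for $r<1$,
\[
\frac{N(r)-N(r^2)}{\log(1/r)}\le m(r)\le N(er).
\]
Both bounds are $r^{\alpha+o(1)}$, because $N(r^2)=r^{2\alpha+o(1)}=o(N(r))$.
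\end{proof}

\section{Ergodicity, and the proof of Theorem~\ref{main}}

Give $\Omega\times\C$ the product $\sigma$-algebra, and let $F(\om,z)=(\sigma\om,f_\om(z))$. For a measurable set $E\subset\Omega\times\C$, write $E_\om=\{z:(\om,z)\in E\}$. For $\varphi\in C_c^\infty(\C)$, the integral $\int\varphi\,d\mu_\om=\frac1{2\pi}\int g_\om\,\Delta\varphi\,dx\,dy$ is measurable in $\om$. By the monotone class theorem so is $\mu_\om(E_\om)$, and
\[
\mu(E)=\int_\Omega\mu_\om(E_\om)\,d\PP(\om)
\]
defines a probability measure on $\Omega\times\C$.

\begin{lemma}\label{ergodic}
The measure $\mu$ is $F$-invariant and ergodic.
\end{lemma}

\begin{proof}
If a finite compactly supported measure $\nu$ is even, that is, invariant under $\zeta\mapsto-\zeta$, then
\begin{equation}\label{push}
p_{(f_\om)_*\nu}(f_\om(w))=\int\log|w^2-\zeta^2|\,d\nu(\zeta)=2p_\nu(w).
\end{equation}
The measure $\mu_\om$ is even, and for $\nu=\mu_\om$ the right side is $2g_\om(w)=g_{\sigma\om}(f_\om(w))$. As $f_\om$ is onto, $(f_\om)_*\mu_\om$ and $\mu_{\sigma\om}$ have the same potential, so they are equal. Since $\sigma$ preserves $\PP$, it follows that $F$ preserves $\mu$.

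Now let $E$ be measurable with $F^{-1}E=E$, so that $E_\om=f_\om^{-1}(E_{\sigma\om})$. Let $\nu_\om$ be the restriction of $\mu_\om$ to $E_\om$, and let $s(\om)=\mu_\om(E_\om)$ be its mass. Then $\nu_\om$ is even, $(f_\om)_*\nu_\om=\nu_{\sigma\om}$, and $s(\sigma\om)=s(\om)$. Iterating \eqref{push} and applying \eqref{growth}, we get
\[
p_{\nu_\om}(w)=2^{-n}p_{\nu_{\sigma^n\om}}(f^n_\om(w))
\le s(\om)\big(g_\om(w)+2^{-n}\log(2\rho)\big).
\]
Let $n\to\infty$, and apply the same argument to the complement of $E$. This gives
\[
p_{\nu_\om}\le s(\om)\,g_\om,\qquad
p_{\mu_\om-\nu_\om}\le(1-s(\om))\,g_\om .
\]
By \eqref{pot}, the left sides add up to $g_\om$, so both inequalities are equalities. Hence $\nu_\om=s(\om)\mu_\om$. Evaluating on $E_\om$ gives $s(\om)=s(\om)^2$. So $s$ is the indicator of a $\sigma$-invariant set, and $\mu(E)=\int s\,d\PP\in\{0,1\}$ because $\sigma$ is ergodic.
\end{proof}

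\begin{proof}[Proof of Theorem~\ref{main}]
The function $\phi(\om,z)=\log|f_\om'(z)|=\log2+\log|z|$ is at most $\log(2\rho)$ $\mu$-almost everywhere. By \eqref{pot}, evaluated at $0$,
\[
\chi=\int\phi\,d\mu=\int_\Omega\big(\log2+g_\om(0)\big)\,d\PP(\om)=\log2+G\in(0,\infty).
\]
In particular $\phi\in L^1(\mu)$. By Lemma~\ref{ergodic} and Birkhoff's theorem,
\[
\frac1n\log|(f^n_\om)'(z)|=\frac1n\sum_{k=0}^{n-1}\phi(F^k(\om,z))\longrightarrow\chi
\]
for $\PP$-almost every $\om$ and $\mu_\om$-almost every $z\in K_\om$. At each such point, Lemma~\ref{pointwise} gives the local dimension $(\log2)/\chi$. Fact (C) then gives $\dim_H\mu_\om=(\log2)/\chi$.
\end{proof}

\begin{remark}
In the independent case, the theorem also tells us exactly when the dimension is less than $1$. By \eqref{approx}, $g_\om(0)$ is a continuous function of the parameter sequence in $\overline{B(0,R)}{}^{\,\mathbb N}$. So $G>0$ if and only if this function is not identically zero on the support $(\operatorname{supp}\eta)^{\mathbb N}$ of $\PP$. Thus the almost sure dimension is less than $1$ if $0$ escapes along at least one sequence of parameters from $\operatorname{supp}\eta$, and equals $1$ otherwise.
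\end{remark}

\end{document}
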